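# A Zariski–Nagata theorem for ramified and singular rings of mixed characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Stefani, Grifo and Jeffries described symbolic powers in polynomial rings over a complete unramified discrete valuation ring, using differential operators and a $p$-derivation. We extend their formula to regular points of algebras essentially of finite type over any complete local ring, given a $p$-derivation. We also show that the formula fails without completeness. We then introduce additive operators, defined by commutators with Teichmüller representatives, that need no $p$-derivation. They give a Zariski–Nagata theorem that allows ramification and requires neither completeness nor separability. They also describe symbolic powers and primary ideals in singular rings of mixed characteristic.

## 1. Introduction

Fix a prime number $p$. Rings are commutative. For a prime $Q$ of $R$, the symbolic power $Q^{(n)}$ is the preimage of $Q^nR_Q$ in $R$, and $\kappa(Q)$ is the residue field. We write $D^b_R$ for the $\mathbb Z$-linear differential operators $R\to R$ of order at most $b$. A *$p$-derivation* on a $p$-torsion-free ring is a map $\delta$ such that $\phi(f)=f^p+p\delta(f)$ is a ring endomorphism.

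### Previous results

The main theorem of De Stefani, Grifo and Jeffries [DGJ2, Theorem B] concerns $R=V[x_1,\dots,x_d]$, where $V$ is a complete discrete valuation ring (DVR) with uniformizer $p$. For a $p$-derivation $\delta$ on $R$ and a prime $Q\ni p$, it states that
$$
Q^{(n)}=\{f\in R:\ \delta^a(\partial f)\in Q\ \text{ for all }\partial\in D^b_R,\ a+b<n\}.\tag{$*$}
$$
Their earlier paper [DGJ1] treats essentially smooth algebras with a $p$-derivation over $\mathbb Z$ or an unramified DVR, under a separability hypothesis on $\kappa(Q)$.

Over fields, ordinary differential operators suffice. See [Ab] and [DGJ2, Theorem A] for the regular case, and [CR] and [DGJ2, Theorem C] for the singular case.

In mixed characteristic there are two obstacles to going further.

* No $p$-derivation exists if $p\in Q^{(2)}$ for some $Q$. This excludes polynomial rings over ramified DVRs, and rings such as $\mathbb Z[x,y]/(xy-p)$. Even an unramified DVR may have no $p$-derivation [DGJ2, §5].
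* For singular rings, the last example of [DGJ2, §4] shows that the natural compositions of $\delta$ with differential operators do not describe $Q^{(n)}$.

To my knowledge, the existing results in these two settings are of first order. They are the regularity criteria of Saito [Sa], Hochster–Jeffries [HJ] and KC [KC], and their recent logarithmic and derived versions [Ta, Sh, Mao].

### The operators

Let $R^{\rm pf}$ be the direct limit of $R/pR$ along Frobenius. For a prime $Q\ni p$, put $k_Q=\kappa(Q)^{\rm pf}$. For a perfect $\mathbb F_p$-algebra $B$ with ring of Witt vectors $W(B)$, put
$$E(B)=W(B)[1/p]\,/\,W(B).$$
Each element of $E(B)$ is uniquely a finite sum $\sum_{i\ge1}[b_i]p^{-i}$, where $[\,\cdot\,]$ denotes the Teichmüller representative.

**Definition.** Let $B$ be a perfect $R$-algebra of characteristic $p$. For an additive map $\theta:R\to E(B)$ and $r\in R$, set
$$(\nabla_r\theta)(f)=\theta(rf)-[r]\,\theta(f).$$
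We call $\theta$ a *Teichmüller differential operator of order at most $n$* if $\nabla_{r_0}\cdots\nabla_{r_n}\theta=0$ for all $r_0,\dots,r_n\in R$. These operators form a $W(B)$-module $\mathcal W^n(R,B)$.

The definition involves no choices. Since $[p]=0$, we have $\nabla_p\theta=p\theta$, so $p$ is treated like a variable.

For $e\in E(R^{\rm pf})$, let $e|_Q$ be its image in $E(k_Q)$. Thus $e|_Q=0$ means that all the digits $b_i$ of $e$ vanish at $Q$.

### New results

Call a Noetherian ring $R$ *admissible* if one of the following holds.

* $R/pR$ is $F$-finite, meaning that its Frobenius map is finite.
* $R$ is essentially of finite type over a Noetherian ring $\Lambda$ such that $\Lambda/p\Lambda$ is a finite product of complete local rings.

For example, $\Lambda$ can be any field, any complete local ring, or any Dedekind domain of characteristic $0$. In particular, it can be any DVR of mixed characteristic.

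**Theorem 1 (regular case).** *Let $R$ be admissible, and let $Q\ni p$ be a prime with $R_Q$ regular. Then for all $n\ge1$,*
$$Q^{(n)}=\{f\in R:\ \theta(f)|_Q=0\ \text{ for all }\theta\in\mathcal W^{n-1}(R,R^{\rm pf})\}.$$

As in the classical theorem, the operators do not depend on $Q$. Example 4.1 gives explicit formulas in a ramified case.

**Theorem 2 (singular case).** *Let $R$ be any ring, $Q\ni p$ a prime, and $n\geq 1$.*

*(a) The ideal $Q^{(n)}$ is the common kernel of the operators in $\mathcal W^{n-1}(R,k_Q)$. If $R$ is Noetherian, every $Q$-primary ideal $\mathfrak a\supseteq Q^n$ is the common kernel of $\operatorname{length}\big(R_Q/(\mathfrak a,p)R_Q\big)$ such operators.*

*(b) If $R$ is admissible, both statements hold with $(R/Q)^{\rm pf}$ in place of $k_Q$.*

**Theorem 3 (the original formula).** *Let $R$ be $p$-torsion-free with a $p$-derivation $\delta$. Assume that $R$ is essentially of finite type over a complete Noetherian local ring, or that $R$ is Noetherian and $p$-adically complete with $R/pR$ $F$-finite. Then $(*)$ holds for all $n\geq 1$ and all primes $Q\ni p$ with $R_Q$ regular.*

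Theorem 3 contains [DGJ2, Theorem B] as the case $R=V[x_1,\dots,x_d]$.

**Theorem 4 (sharpness).**

*(a) There are a DVR $V$ with uniformizer $p$, a $p$-derivation on $V[x]$, and a prime $Q\ni p$ of $V[x]$ for which $(*)$ fails with $n=2$.*

*(b) Let $R$ be Noetherian with $R/pR$ $F$-finite, and let $Q\ni p$ be a prime with $\kappa(Q)$ perfect. Assume that $R_{\mathfrak p}$ is regular for some prime $\mathfrak p$ with $p\in\mathfrak p\subseteq Q$, as is the case when $R$ is normal. If the equality of Theorem 1 holds for $n=2$, then $R_Q$ is regular.*

*(c) The equality of Theorem 1 fails for some non-admissible DVR.*

So completeness cannot be removed from [DGJ2, Theorem B], although Theorem 1 does apply to the ring in (a). Part (b) is a mixed-characteristic analogue of [BJN, Theorem 10.2].

## 2. Basic properties and the proof of Theorem 2(a)

We use the theory of Witt vectors of perfect rings as in [Se, Ch. II], and two standard facts.

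**(F1)** A Frobenius lift $\phi$ on a $p$-torsion-free ring $S$ gives a ring map $w:S\to W(S^{\rm pf})$ that lifts $S\to S^{\rm pf}$ and commutes with the Frobenius lifts. Indeed, the $p$-adic completion of $\varinjlim_\phi S$ is a strict $p$-ring with residue ring $S^{\rm pf}$.

**(F2)** Let $(A,\mathfrak m)\to(A',\mathfrak m',k')$ be a local map of regular local rings such that $k'\otimes\mathfrak m/\mathfrak m^2\to\mathfrak m'/\mathfrak m'^2$ is injective. Then the map preserves the order of every element. Indeed, the associated graded rings are the symmetric algebras on the cotangent spaces, so the map between them is injective.

**Lemma 2.1.** *Let $B$ be a perfect $R$-algebra, and let $J=\ker(W(B)\otimes_{\mathbb Z}R\to B)$.*

1. *The ideal $J$ is generated by the elements $dr=1\otimes r-[r]\otimes1$. An additive map $\theta:R\to E(B)$ lies in $\mathcal W^{n-1}(R,B)$ if and only if its $W(B)$-linear extension $\tilde\theta:W(B)\otimes R\to E(B)$ kills $J^n$.*
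2. *Let $T$ be a $W(B)$-algebra with an ideal $\mathfrak n$ such that $\mathfrak n^n=0$. Let $\rho:R\to T$ be a ring map with $\rho(r)-[r]\in\mathfrak n$ for all $r$. Then $\lambda\circ\rho\in\mathcal W^{n-1}(R,B)$ for every $W(B)$-linear map $\lambda:T\to E(B)$.*
3. *Every operator in $\mathcal W^{n-1}(R,k_Q)$ kills $Q^{(n)}$.*

*Proof.* (1) We have $dp=p$. So the quotient of $W(B)\otimes R$ by all the $dr$ is a quotient of $W(B)/p=B$. It maps back to $B$ compatibly, so it equals $B$. The second claim holds because the linear extension of $\nabla_r\theta$ is $u\mapsto\tilde\theta(dr\cdot u)$.

(2) The map $W(B)\otimes R\to T$ sends $J$ into $\mathfrak n$, so it kills $J^n$.

(3) Let $sf\in Q^n$ with $s\notin Q$. Then $1\otimes sf\in J^n$. Here $J$ is maximal and $1\otimes s\notin J$, so $1\otimes s$ is a unit modulo $J^n$. Hence $1\otimes f\in J^n$. ∎

A map $B\to B'$ of perfect $R$-algebras induces a map $\mathcal W^n(R,B)\to\mathcal W^n(R,B')$. If $B\to B'$ is injective, then so is $E(B)\to E(B')$. Thus (3) proves that $Q^{(n)}$ satisfies the vanishing conditions in Theorems 1 and 2. It remains to construct enough operators.

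**Proof of Theorem 2(a).** This is a Witt-vector version of the coefficient field argument in [DGJ2, §3].

Put $k=k_Q$. By [St, Tag 03C3], there is a flat local map $R_Q\to A$ such that $QA$ is the maximal ideal and $A/QA=k$. Let $\mathfrak a\supseteq Q^n$ be $Q$-primary, and put $T=A/\mathfrak aA$. By faithful flatness, the natural map $\rho:R\to T$ has kernel $\mathfrak a$.

The maximal ideal of $T$ has zero $n$th power, and its residue field $k$ is perfect. So $T$ is canonically a $W(k)$-algebra, and Lemma 2.1(2) applies. The module $E(k)$ is an injective cogenerator over $W(k)$. Hence the operators $\lambda\circ\rho$ have common kernel $\mathfrak a$. Taking $\mathfrak a=Q^{(n)}$ gives the first claim.

If $R$ is Noetherian, then $T$ has finite length over $W(k)$. It is therefore a direct sum of $r$ cyclic torsion modules, where
$$r=\dim_kT/pT=\operatorname{length}\big(R_Q/(\mathfrak a,p)R_Q\big).$$
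So $T$ embeds in $E(k)^r$, and $r$ operators suffice. ∎

## 3. Taylor maps

The modules $(W(B)\otimes R)/J^n$ need not be finitely generated. We replace them by Taylor expansions in finitely many variables.

A *Taylor map* on a ring $S$ is a ring homomorphism
$$\tau:S\to S[[z_1,\dots,z_N]],\qquad \tau(f)=f+\sum_iD_i(f)z_i+\text{higher terms}.$$
The maps $D_i$ are then derivations.

**Definition.** A Noetherian ring $S$ is *charted* if there is a ring map $w:S\to W(S^{\rm pf})$ lifting $S\to S^{\rm pf}$, and the following hold for each prime $\mathfrak q\ni p$, with $\mathfrak m=\mathfrak qS_{\mathfrak q}$.

* **(C1)** $S_{\mathfrak q}$ is regular and $p\notin\mathfrak m^2$.
* **(C2)** There is a Taylor map on $S$ for which $(D_i)_i:\mathfrak m/(\mathfrak m^2+(p))\to\kappa(\mathfrak q)^N$ is injective.

This property passes to finite products. It also passes to localizations, because $w(s)$ and $\tau(s)$ become units once $s$ is inverted.

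**Lemma 3.1.** *Let $S$ be $p$-adically complete and $p$-torsion-free, and put $\bar S=S/pS$. Assume that the cotangent complex $\mathbb L_{\bar S/\mathbb F_p}$ is a projective module in degree $0$.*

1. *If $R$ is $p$-adically complete, every ring map $S\to R/pR$ lifts to $R$. In particular, $S$ has a Frobenius lift.*
2. *Any derivations $\bar D_1,\dots,\bar D_N$ of $\bar S$ are the reductions of the linear coefficients of a Taylor map on $S$.*

*Proof.* Let $\mathfrak b$ be an ideal of a ring $T$ with $\mathfrak b^2=p\mathfrak b=0$. By [Il, Ch. III], the obstruction to lifting a map $S\to T/\mathfrak b$ to $T$ lies in
$$\operatorname{Ext}^1_S(\mathbb L_{S/\mathbb Z},\mathfrak b)=\operatorname{Ext}^1_{\bar S}(\mathbb L_{\bar S/\mathbb F_p},\mathfrak b)=0.$$
For (1), lift successively to the rings $R/p^m$. For (2), start with the map $f\mapsto f+\sum\bar D_i(f)z_i$ into $S[[z]]/(z)(p,z)$. Lift it successively to the rings $S[[z]]/(z)(p,z)^m$, whose inverse limit is $S[[z]]$. ∎

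Let $K$ be a field of characteristic $p$, and let $A=K[[x]][y]$, where $x$ and $y$ are finite sets of variables. The *standard derivations* of $A$ are the $\partial/\partial x_i$, the $\partial/\partial y_j$, and the derivations of $K$ acting on coefficients.

**Lemma 3.2.** *If $\mathfrak q$ is a prime of $A$ and $f\in\mathfrak q\setminus\mathfrak q^{(2)}$, then $Df\notin\mathfrak q$ for some standard derivation $D$.*

*Proof.* Choose a basis $(dt_\lambda)$ of $\Omega_{K/\mathbb F_p}$, with dual derivations $\partial_\lambda$. For any derivation $D$ from $A$ to an $A$-module and any polynomial $g\in K[x,y]$, we have the finite sum
$$Dg=\sum_\lambda(\partial_\lambda g)\,Dt_\lambda+\sum_i\frac{\partial g}{\partial x_i}Dx_i+\sum_j\frac{\partial g}{\partial y_j}Dy_j.\tag{1}$$

*Case 1: $A=K[[x]]$.* Nagata's Jacobian criterion [Mat, Theorem 30.10] says that the Jacobian matrix of $\mathfrak q$, taken with respect to all derivations of $A$, has rank $\operatorname{ht}\mathfrak q$ modulo $\mathfrak q$. So $Df\notin\mathfrak q$ for some derivation $D$ of $A$.

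Let $\mathfrak j$ be the ideal generated by the standard derivatives of $f$. Derivations send $(x)^{m+1}$ into $(x)^m$. Applying (1) to truncations of $f$ therefore gives $Df\in\mathfrak j+(x)^m$ for all $m$. Hence $Df\in\mathfrak j$, and so $\mathfrak j\not\subseteq\mathfrak q$.

*Case 2: $(x)\subseteq\mathfrak q$.* The field $\kappa(\mathfrak q)$ is formally smooth over $\mathbb F_p$, so the conormal map at $\mathfrak q$ is injective [Mat, Theorem 25.2]. Thus some derivation $D:A\to\kappa(\mathfrak q)$ has $Df\ne0$. Modulo $(x)^2\subseteq\mathfrak q^2$, the element $f$ is a polynomial, and (1) gives the claim.

*Case 3: some $x_i$, say $x_1$, is not in $\mathfrak q$.* There is a discrete valuation of $\kappa(\mathfrak q)$ centered on the maximal ideal of $K[[x]]$ [St, Tag 00PH]. For large $e$, all the elements $y'_j=x_1^ey_j$ have positive value. Put $A'=K[[x]][y']$ and $\mathfrak q'=\mathfrak q\cap A'$. Then $\mathfrak q'\subseteq(x,y')$ and $A'[1/x_1]=A[1/x_1]$. After multiplying $f$ by a power of $x_1$, we may assume $f\in A'$.

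Since $A'$ is excellent, the map $A'\to\hat A=K[[x,y']]$ is flat with regular fibers. Let $\hat{\mathfrak q}$ be a minimal prime of $\mathfrak q'\hat A$. Then $\hat{\mathfrak q}$ lies over $\mathfrak q'$, and $\mathfrak q'$ generates the maximal ideal of $\hat A_{\hat{\mathfrak q}}$. By faithful flatness, $f\in\hat{\mathfrak q}\setminus\hat{\mathfrak q}^{(2)}$.

Case 1 now gives a standard derivation $D'$ of $A'$ with $D'f\notin\mathfrak q'$. By the chain rule, $D'$ is an $A[1/x_1]$-linear combination of standard derivations of $A$. One of these sends $f$ outside $\mathfrak q$. ∎

**Proposition 3.3.** *A ring $R$ is a quotient of a charted ring in each of the following cases:*

*(a) $R$ is Noetherian and $p$-adically complete, and $R/pR$ is $F$-finite;*

*(b) $R$ is essentially of finite type over a finite product of complete Noetherian local rings of residue characteristic $p$.*

*Proof.* For a regular $\mathbb F_p$-algebra $\bar S$, Popescu's theorem shows that $\mathbb L_{\bar S/\mathbb F_p}$ is the flat module $\Omega_{\bar S/\mathbb F_p}$ in degree $0$. This module is projective if $\bar S$ is a field. It is finitely generated, hence projective, if $\bar S$ is $F$-finite.

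(a) By Gabber [Ga, Remark 13.6], $R/pR$ is a quotient of an $F$-finite regular ring $\bar S$. The obstruction groups $\operatorname{Ext}^2(\mathbb L_{\bar S/\mathbb F_p},-)$ vanish, so $\bar S$ has compatible flat lifts over all $\mathbb Z/p^m$. Their inverse limit $S$ is $p$-adically complete and $p$-torsion-free, with $S/pS=\bar S$. It is therefore Noetherian and satisfies (C1).

Lemma 3.1(1) gives a map $S\to R$, which is surjective by completeness. Together with (F1), it also gives $w$. The conormal map of $\bar S$ at each prime is injective, as in Case 2 above. So Lemma 3.1(2), applied to generators of the dual of $\Omega_{\bar S/\mathbb F_p}$, gives (C2).

(b) By Cohen's structure theorem, it suffices to show that $S=C[[x]][y]$ is charted, where $C$ is a complete DVR with uniformizer $p$ and residue field $K$. Condition (C1) is clear. By Lemma 3.1, $C$ has a Frobenius lift. Extend it to $S$ by raising the variables to the $p$th power, and obtain $w$ from (F1).

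Fix $\mathfrak q$. By Lemma 3.2, the standard derivations of $S/pS$ have no nonzero common kernel on the finite-dimensional space $\mathfrak m/(\mathfrak m^2+(p))$. So the same is true of finitely many of them, say $\bar D_1,\dots,\bar D_N$. Lemma 3.1(2) gives a Taylor map on $C$ whose linear coefficients reduce to $\bar D_i|_K$. Extend it to $S$ by the substitutions
$$x_j\mapsto x_j+\sum_i\bar D_i(x_j)z_i,\qquad y_j\mapsto y_j+\sum_i\bar D_i(y_j)z_i,$$
in which all coefficients are $0$ or $1$. This proves (C2). ∎

**Reduction.** In proving Theorems 1 and 2(b), we may assume that $R$ is a quotient of a charted ring.

To see this, put $R'=\hat R$ in the first admissible case and $R'=R\otimes_\Lambda\hat\Lambda$ in the second, where hats denote $p$-adic completion. The ring $\hat\Lambda$ is a finite product of complete local rings, so Proposition 3.3 applies to $R'$. We have $R/p^m=R'/p^m$ for all $m$. Hence $R^{\rm pf}=R'^{\rm pf}$, the completed local rings at $Q$ and $QR'$ agree, and the primary ideals for these two primes correspond. Finally, operators on $R'$ pull back to operators on $R$.

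**Notation.** Write $R=S/I$ with $S$ charted. Let $\mathfrak q$ be the preimage of $Q$, put $k=k_Q$, and choose $\tau$ as in (C2). For a perfect $R$-algebra $B$, put
$$U_B=W(B)[[z]],\qquad\mathfrak n=(p,z),\qquad\rho_B:S\xrightarrow{\ \tau\ }S[[z]]\xrightarrow{\ w\ }U_B.$$
Then $\operatorname{gr}_{\mathfrak n}U_B=B[Z_0,\dots,Z_N]$, where $Z_0$ is the class of $p$. Modulo $\mathfrak n$, the map $\rho_B$ is the structure map $S\to B$. In particular, $\rho_B(I)\subseteq\mathfrak n$.

**Lemma 3.4.** *The map $\rho_k$ extends to a local map $S_{\mathfrak q}\to U_k$, and $k\otimes\mathfrak m/\mathfrak m^2\to\mathfrak n/\mathfrak n^2$ is injective.*

*Proof.* The ring $U_k$ is local and $\rho_k^{-1}(\mathfrak n)=\mathfrak q$, which gives the extension. Let $p,y_1,\dots,y_h\in\mathfrak q$ be a regular system of parameters of $S_{\mathfrak q}$. Then $p\mapsto Z_0$ and $y_j\mapsto c_jZ_0+\sum_iD_i(y_j)Z_i$ for some $c_j\in k$. These linear forms are independent by (C2). ∎

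## 4. Proofs of Theorems 1 and 2(b)

**Proof of Theorem 1.** Let $f\notin Q^{(n)}$, and let $m<n$ be its order in $R_Q$. We construct $\theta\in\mathcal W^m(R,R^{\rm pf})$ with $\theta(f)|_Q\neq0$.

Put $B=R^{\rm pf}$ and $L=(R_Q)^{\rm pf}$. The ring $L$ is a localization of $B$, and it is local with residue field $k$. For $A\in\{B,L,k\}$, put
$$P_A=U_A\big/\big(\rho_A(I)U_A+\mathfrak n^{m+1}\big).$$
Since $I$ is finitely generated, $P_A$ is a finitely presented $W(A)$-module. Also $P_k=W(k)\otimes_{W(L)}P_L$. Each $\rho_A$ induces a ring map $R\to P_A$, which we again call $\rho_A$.

*Step 1: the graded pieces of $P_L$ are free over $L$.* Both $S_{\mathfrak q}$ and $R_Q$ are regular. So $IS_{\mathfrak q}=(g_1,\dots,g_c)$, where the $g_i\in I$ are part of a regular system of parameters. Elements of $S\setminus\mathfrak q$ map to units of $U_L$, so the $\rho_L(g_i)$ generate $\rho_L(I)U_L$.

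Let $\ell_i\in L[Z]$ be the linear form of $\rho_L(g_i)$. By Lemma 3.4, the images of the $\ell_i$ in $k[Z]$ are independent. As $L$ is local, the $\ell_i$ are part of a basis of the linear forms, and so they form a regular sequence.

If the linear form of $g\in\mathfrak n$ is a nonzerodivisor in the associated graded ring, then $(g)\cap\mathfrak n^j=g\,\mathfrak n^{j-1}$ for all $j\ge1$. Applying this $c$ times gives
$$\operatorname{gr}_{\mathfrak n}\big(U_L/\rho_L(I)U_L\big)=G:=L[Z]/(\ell_1,\dots,\ell_c).$$
This is a polynomial ring over $L$. Thus $P_L$ has a filtration whose quotients $G_0,\dots,G_m$ are finite free $L$-modules, with $G_m\subseteq P_L$. The same argument over $k$ shows that the graded pieces of $P_k$ are the $G_j\otimes_Lk$.

*Step 2: a functional detecting $f$.* The ring $U_k/\rho_k(I)U_k$ is regular. Dividing the injection of Lemma 3.4 by the span of the $g_i$ shows that (F2) applies to
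$$R_Q\longrightarrow U_k/\rho_k(I)U_k.\tag{2}$$
Hence $\rho_k(f)$ is a nonzero element of $G_m\otimes_Lk\subseteq P_k$. Since $G_m$ is free, there is an $L$-linear map
$$\lambda_0:G_m\to L\cong p^{-1}W(L)/W(L)\subseteq E(L)$$
with $(\lambda_0\otimes k)(\rho_k(f))\ne0$.

*Step 3: extension to $P_L$.* We have $L=W(L)/p$, and $E(L)$ is $p$-divisible. Therefore
$$\operatorname{Ext}^1_{W(L)}(L,E(L))=E(L)/pE(L)=0.$$
By Step 1, $P_L/G_m$ is a finite iterated extension of copies of $L$. So $\lambda_0$ extends to a $W(L)$-linear map $\lambda:P_L\to E(L)$. (Such filtered modules over Witt rings are also central in [BS].)

The induced map $\lambda_k:P_k\to E(k)$ restricts to $\lambda_0\otimes k$ on $G_m\otimes_L k$. Hence $\lambda_k(\rho_k(f))\ne0$.

*Step 4: clearing denominators.* Let $\Sigma=\{[s]:s\in R\setminus Q\}\subseteq W(B)$. Then $\Sigma^{-1}(W(B)/p^j)=W(L)/p^j$ for all $j$, as one checks on the graded pieces of the $p$-adic filtration. Hence $\Sigma^{-1}E(B)=E(L)$.

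Since $P_B$ is finitely presented, $\operatorname{Hom}_{W(B)}(P_B,-)$ commutes with localization. So for some $s\notin Q$, the composite $P_B\to P_L\xrightarrow{[s]\lambda}E(L)$ lifts to a $W(B)$-linear map $\lambda':P_B\to E(B)$.

By Lemma 2.1(2), the operator $\theta=\lambda'\circ\rho_B$ has order at most $m$. Finally,
$$\theta(f)|_Q=[s]\,\lambda_k(\rho_k(f))\ne0.\qquad∎$$

**Proof of Theorem 2(b).** By setting some of the $z_i$ equal to zero, we may assume that the map in (C2) is bijective. Then $\rho_k:S_{\mathfrak q}\to U_k$ sends a regular system of parameters to a regular system of parameters, so it is flat [Mat, Theorem 23.1].

We may therefore take $A=U_k/\rho_k(I)U_k$ in the proof of part (a). That proof gives finitely many $W(k)$-linear maps $\lambda_i:T=A/\mathfrak aA\to E(k)$ such that the $\lambda_i\circ\rho$ have common kernel $\mathfrak a$.

Put $B=(R/Q)^{\rm pf}$, a domain with fraction field $k$. Since $\rho_k$ factors through $\rho_B$, the image of $R$ in $T$ lies in the $W(B)$-span of the monomials $z^\alpha$ with $|\alpha|<n$. The elements $\lambda_i(z^\alpha)$ have finitely many nonzero digits in total. Let $s\in B\setminus\{0\}$ be a common denominator for these digits. Then the operators $[s]\lambda_i\circ\rho$ take values in $E(B)\subseteq E(k)$, and their common kernel is still $\mathfrak a$. ∎

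**Example 4.1 (ramified).** Let $S=\mathbb Z[x_1,\dots,x_d]$ and $R=S/(g)$, where $g=p-x^\mu$ for a nonconstant monomial $x^\mu$. For $f\in S$, define
$$\theta_\alpha(f)=\frac1{\alpha!}\,\frac{\partial^\alpha(f/g)}{\partial x^\alpha}\big([x_1],\dots,[x_d]\big)\ \in E(R^{\rm pf}).$$
Then $\theta_\alpha\in\mathcal W^{|\alpha|}(R,R^{\rm pf})$, and for every prime $Q\ni p$ of $R$,
$$f\in Q^{(n)}\iff\theta_\alpha(f)|_Q=0\ \text{ for all }|\alpha|<n.$$

To prove this, take $w(x_i)=[x_i]$ and $\tau(x_i)=x_i+z_i$. Since $[x]^\mu=0$, the constant term of $\rho(g)$ is $p$. Hence $\mathfrak n=(\rho(g),z)$. The functional "coefficient of $z^\alpha$ in $u/\rho(g)$", with values in $E(R^{\rm pf})$, kills the ideals $(\rho(g))$ and $(z)^{|\alpha|+1}$. Lemma 2.1(2) gives the claim about the order.

Since $\rho_k(g)\notin\mathfrak n^2$, the ring $R_Q$ is regular. The map (2) preserves order, so $f\in Q^{(n)}$ if and only if $\rho_k(f)\in(\rho_k(g))+(z)^n$. This says exactly that the coefficients of $\rho_k(f)/\rho_k(g)$ in degrees less than $n$ lie in $W(k)$.

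**Example 4.2 (singular).** Let $R=\mathbb Z_{(p)}[x,y]/(xy)$ and $Q=(p,x,y)$. The operators considered in [DGJ2, §4] cannot detect that $px\notin Q^{(3)}$. The operator
$$\theta(f)=p^{-2}\cdot(\text{coefficient of }x\text{ in }f)\in\mathbb Q_p/\mathbb Z_p$$
factors through $R/Q^3$, so it lies in $\mathcal W^2(R,\mathbb F_p)$. It satisfies $\theta(px)=1/p\neq0$.

## 5. Proof of Theorem 3

Put $k=k_Q$. By (F1), $\delta$ gives a map $w_\delta:R\to W(k)$ that commutes with the $p$-derivations. For a unit $u\in W(k)$ and $v\ge1$, the element
$$\delta(p^vu)=p^{v-1}\phi(u)-p^{vp-1}u^p$$
has valuation $v-1$. Therefore, for $r\in R$,
$$\delta^i(r)\in Q\ \text{ for all }0\le i\le a\iff w_\delta(r)\in p^{a+1}W(k).\tag{3}$$
Also $w_\delta(Q^{(2)})\subseteq p^2W(k)$, so $p\notin Q^{(2)}$.

*The inclusion $\subseteq$ in $(*)$.* Let $\partial\in D^b_R$, and put $\theta=p^{-a-1}w_\delta\circ\partial:R\to E(k)$. We have $J=(p)+J'$, where $J'$ is generated by the elements $1\otimes r-w_\delta(r)\otimes1$. The map $\tilde\theta$ kills the ideals $(p^{a+1})$ and $J'^{\,b+1}$. Hence $\theta\in\mathcal W^{a+b}(R,k)$. If $a+b<n$ and $f\in Q^{(n)}$, then Lemma 2.1(3) and (3) give $\delta^a(\partial f)\in Q$.

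*The inclusion $\supseteq$.* By Proposition 3.3, $R=S/I$ with $S$ charted. Choose $\tau$ and $g_1,\dots,g_c$ as in the proof of Theorem 1. Since $p\notin Q^{(2)}$, the $g_i$ are independent in $\mathfrak m/(\mathfrak m^2+(p))$.

The series $\tau(g_i)\in R_Q[[z]]$ have zero constant term. By (C2), their linear terms are independent modulo $Q$. Together with a suitable subset $z'$ of $N-c$ of the variables, they therefore form a system of formal coordinates over $R_Q$. Thus
$$R_Q[[z]]/(\tau(I))=R_Q[[z']],$$
and $\tau$ induces a Taylor map
$$\tau':R_Q\to R_Q[[z']],\qquad\tau'(f)=\sum_\alpha\partial'_\alpha(f)\,z'^\alpha.$$
Dividing the injection in (C2) by the span of the $g_i$ shows that $\tau'$ satisfies (C2) at $QR_Q$. By the computation in Lemma 3.4 and by (F2), the map $w_\delta\circ\tau':R_Q\to W(k)[[z']]$ preserves order.

Let $f\notin Q^{(n)}$. Its image is then not in $(p,z')^n$. So there is an $\alpha$, with $b=|\alpha|<n$, such that
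$$w_\delta(\partial'_\alpha f)\notin p^{n-b}W(k).$$

The finitely generated $R$-module $H=R[[z]]/((\tau(I))+(z)^{b+1})$ has localization $H_Q=R_Q[z']/(z')^{b+1}$. Hence there are $s\notin Q$ and an $R$-linear map $\mu:H\to R$ whose localization is $s$ times the coefficient of $z'^\alpha$.

The map $\tau$ induces a ring map $R\to H$ with $\tau(r)-r\in(z)$ for all $r$. So $\partial=\mu\circ\tau$ lies in $D^b_R$. In $R_Q$ we have $\partial f=s\,\partial'_\alpha f$, and therefore $w_\delta(\partial f)\notin p^{n-b}W(k)$. By (3), $\delta^a(\partial f)\notin Q$ for some $a<n-b$. ∎

## 6. Proof of Theorem 4

The rings in (a) and (c) are obtained by intersecting a complete DVR with a subfield of its fraction field. This classical device is also used in [DGJ2, §5], following Rotthaus and Mukhopadhyay–Smith.

**(a)** Let $C$ be the $p$-adic completion of $\mathbb Z[t]_{(p)}$. It carries the derivation $d/dt$ and the Frobenius lift $\phi$ with $\phi(t)=t^p$. Choose $c\in p^2\mathbb Z_p\setminus\mathbb Q$, and put
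$$u_i=\exp(ct^{p^i})\in\mathbb Z_p\langle t\rangle\subseteq C,\qquad F=\mathbb Q(t,u_0,u_1,\dots),\qquad V=F\cap C.$$
Here $\mathbb Z_p\langle t\rangle$ is the $p$-adic completion of $\mathbb Z[t]$. The ring $V$ is a DVR with uniformizer $p$, and $\mathbb Z[t]_{(p)}$ is dense in it. Since $\phi(u_i)=u_{i+1}$, the map $\phi$ restricts to a Frobenius lift on $V$.

We claim that $c\notin F$. The series $e^h$, for distinct $h\in t\,\mathbb Q_p[t]$, are linearly independent over $\mathbb Q_p(t)$. Otherwise, normalize a shortest relation so that one term is $1$, and differentiate. This gives a rational function whose logarithmic derivative is a nonzero polynomial, which is impossible. Hence $t,u_0,u_1,\dots$ are algebraically independent over $\mathbb Q_p$. It follows that $F\cap\mathbb Q_p=\mathbb Q$, which proves the claim.

Let $D$ be a derivation of $V$. It is additive, hence $p$-adically continuous, so $D=D(t)\,d/dt$ by density. Then $D(u_0)=c\,u_0D(t)$. Since $c\notin F$, we get $D(t)=0$, and so $D=0$.

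Applying this to each coefficient shows that every derivation of $R=V[x]$ kills $V$. Thus $D^1_R=R\oplus R\,\partial/\partial x$.

Extend $\phi$ to $R$ by $\phi(x)=x^p$, and let $\delta$ be the associated $p$-derivation. Put $f=x^p-t$ and $Q=(p,f)$. This is a maximal ideal of height two, so $f\notin Q^{(2)}$.

On the other hand, $\partial f/\partial x=px^{p-1}$, so $D^1_R(f)\subseteq Q$. The polynomial $\delta(f)=(x^{p^2}-t^p-f^p)/p\in\mathbb Z[t,x]$ vanishes at $t=x^p$, so it is divisible by $f$. Hence $\delta(rf)=\phi(r)\delta(f)+f^p\delta(r)\in Q$ for all $r\in R$. So $f$ lies in the right side of $(*)$ for $n=2$.

**(b)** For a perfect $R$-algebra $B$, put $M_B=J/J^2$. The sequence
$$0\to M_B\to(W(B)\otimes R)/J^2\to W(B)/p\to0$$
stays exact after base change along $W(B)\to W(B')$, because $W(B')$ is $p$-torsion-free. By Lemma 2.1(1), it follows that $M_{B'}=M_B\otimes_BB'$.

Take $B=R^{\rm pf}$. Each $\theta\in\mathcal W^1(R,B)$ gives a $B$-linear map $\tilde\theta:M_B\to p^{-1}W(B)/W(B)\cong B$. For $y\in Q$ we have $\tilde\theta(dy)|_Q=\theta(y)|_Q$. Since $\kappa(Q)=k_Q$, these expressions define linear functionals on $QR_Q/Q^2R_Q$. By hypothesis, their common kernel is zero.

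Let $e$ be the embedding dimension of $R_Q$. We can then choose $\theta_1,\dots,\theta_e$ and $y_1,\dots,y_e\in Q$ such that $\det(\tilde\theta_i(dy_j))\in B$ is nonzero in $k_Q$. This determinant is also nonzero in $k_{\mathfrak p}$, so $e\le\dim M_{k_{\mathfrak p}}$.

The elements $dy$ with $y\in\mathfrak p$ span a subspace of $M_{k_{\mathfrak p}}$ of dimension at most $\dim R_{\mathfrak p}$, because $R_{\mathfrak p}$ is regular. The quotient by this subspace is the conormal module of $k_{\mathfrak p}\otimes_{\mathbb F_p}R/\mathfrak p\to k_{\mathfrak p}$, namely $k_{\mathfrak p}\otimes\Omega_{\kappa(\mathfrak p)/\mathbb F_p}$. By Kunz's formula [Ku, Proposition 2.3], its dimension is
$$\log_p[\kappa(\mathfrak p):\kappa(\mathfrak p)^p]=\log_p[\kappa(Q):\kappa(Q)^p]+\dim R_Q/\mathfrak pR_Q=\dim R_Q/\mathfrak pR_Q.$$
Therefore $e\le\dim R_{\mathfrak p}+\dim R_Q/\mathfrak pR_Q\le\dim R_Q$, and $R_Q$ is regular.

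**(c)** Choose $a,b\in\mathbb F_p[[x]]$ with $x,a,b$ algebraically independent over $\mathbb F_p$. Put $u=a^p+xb^p$ and $V=\mathbb F_p(x,u)\cap\mathbb F_p[[x]]$. This is a DVR with maximal ideal $Q=(x)$.

Since $pV=0$, every $\theta\in\mathcal W^1(V,V^{\rm pf})$ takes values in the submodule of $E(V^{\rm pf})$ killed by $p$, which is $V^{\rm pf}$. So $\theta(f)=f\theta(1)+Df$ for a derivation $D:V\to V^{\rm pf}$.

Approximating $u$ by polynomials in $x$ gives $Du=b^p\,Dx$ in the $x$-adically separated ring $\mathbb F_p[[x]]^{\rm pf}$. As $b^p$ is transcendental over $\mathbb F_p(x,u)$, this forces $Dx=0$. Thus $\theta(x)|_Q=0$ for every $\theta$, although $x\notin Q^{(2)}$. ∎
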